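\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{discussion}[theorem]{Discussion}

\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\W}{\mathbb{W}}

\title[A short proof of the $L^p$-variational formula]
{A Short Proof of the $L^p$-Variational Formula on Wiener Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the formula
\[
\E\big[\varphi(X)^p\big]^{1/p}
=\sup_a\E\Big[e^{-\frac12\int_0^T\|a_t\|^2\,dt}\,
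\varphi\Big(X+\sqrt{p-1}\int_0^\cdot a_t\,dt\Big)\Big]
\]
of Criens, Hartmann and Kupper, in which $X$ is a Brownian motion, $p\ge1$,
and $\varphi$ is any universally measurable path functional with values in
$[0,\infty]$. When $\varphi^p$ is a trigonometric polynomial bounded away
from zero, It\^o's formula and the completion of a square give an almost
sure identity that yields both inequalities and an optimal control. The
general case follows by approximating $\varphi$. No change of measure,
convex duality, dynamic programming or PDE theory is used.

\medskip
\noindent\emph{MSC2020 subject classifications.} Primary 60J65, 93E20;
secondary 60H30.
\end{abstract}

\maketitle

\section{Introduction}

A control representation expresses a nonlinear average of a Brownian
functional as the best value that can be reached by adding a drift to the
path, at a cost. For logarithmic exponential moments, this is the formula of
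Bou\'e and Dupuis \cite{BD}. Criens, Hartmann and Kupper \cite{CHK} recently
proved a counterpart for $L^p$-norms and derived quantitative small-noise
estimates from it. The purpose of this note is to show that their theorem
needs little more than It\^o's formula.

Let $X$ be a $d$-dimensional Brownian motion on $[0,T]$, and let $\A$ consist
of the progressively measurable controls whose paths are almost surely square
integrable. The main result of \cite{CHK} is the identity
\begin{equation}\label{eq:intro}
\E\big[\varphi(X)^p\big]^{1/p}
=\sup_{a\in\A}\E\Big[e^{-\frac12\int_0^T\|a_t\|^2\,dt}\,
\varphi\Big(X+\sqrt{p-1}\int_0^\cdot a_t\,dt\Big)\Big]
\end{equation}
for $p\ge1$ and universally measurable $\varphi\ge0$. The proof given there,
which is the only complete one we know of, treats the two inequalities by
different methods. The inequality $\ge$ comes from localization, Girsanov's
theorem and H\"older's inequality. For $\le$, a comparison theorem for convex
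expectations reduces the problem to finitely many time points, a dynamic
programming principle reduces it to a single one, and that case is settled
with viscosity solutions.

Our argument draws on two earlier lines of work. The first is the
verification method of stochastic control \cite{FS}, in which It\^o's formula
is applied to a known candidate for the value function. Borell \cite{Borell}
used it for exponential moments of functions of a Gaussian vector. Van Handel
\cite[Section~5]{vH} extended Borell's representation to convex generalized
means of such functions. The power means belong to this class, so his result
is a finite-dimensional predecessor of \eqref{eq:intro}.

The second is Lehec's proof of the Bou\'e--Dupuis formula
\cite[Section~2]{Lehec}. He observed that a smooth cylinder density bounded
away from zero has a Lipschitz F\"ollmer drift, so that the feedback equation
has a strong solution, and that such densities suffice by approximation.
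Hariya and Watanabe \cite{HW} refined this by approximating under an
auxiliary measure. We use both ideas, but not the relative entropy and the
changes of measure on which those proofs rest. Our test functions, and the
Fourier argument for their density, are borrowed from the usual proof of the
martingale representation theorem \cite[Section~5.4]{LeGall}.

\subsubsection*{Proof sketch}
Suppose first that $\varphi^p$ is a trigonometric polynomial in finitely many
values of the path and is bounded away from zero. For every control $a$, the
random variable on the right of \eqref{eq:intro} then equals
\[
\E\big[\varphi(X)^p\big]^{1/p}\;\cE(\beta)\;
e^{-\frac12\int_0^T\|a_t-\sqrt{p-1}\,\beta_t\|^2\,dt},
\]
where $\beta$ is an explicit bounded Lipschitz function of the controlled
path and $\cE(\beta)$ is its stochastic exponential. The middle factor has
mean one. The last factor is at most one, and it equals one for the feedback
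control $a=\sqrt{p-1}\,\beta$. This proves \eqref{eq:intro} for such
$\varphi$. The inequality $\ge$ extends to general $\varphi$ by density, one
control at a time. It makes the right-hand side $1$-Lipschitz for the
$L^p$-norm, so equality extends as well.

\medskip
Section~\ref{sec:formula} contains the precise statement and a comparison
with \cite{CHK}. The whole proof is in Section~\ref{sec:proof}.

\section{The variational formula}\label{sec:formula}

\subsection{Setup}

The numbers $T>0$, $d\in\mathbb N$ and $p\in[1,\infty)$ are fixed. We write
$\|\cdot\|$ for the Euclidean norm. For a path $\omega$ in
$\Omega:=C([0,T];\R^d)$, put $\|\omega\|_t:=\sup_{s\le t}\|\omega(s)\|$ and
$\omega_{\cdot\wedge t}:=\omega(\cdot\wedge t)$. The Borel $\sigma$-field of
$\Omega$ is generated by the evaluations $\omega\mapsto\omega(t)$. A function
on $\Omega$ is universally measurable if it is measurable for the completion
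of every Borel probability measure.

We work on any filtered probability space that satisfies the usual conditions
and carries a standard $d$-dimensional Brownian motion $X$ for its
filtration. The law of $X$ is the Wiener measure $\W$. A control is an
$\R^d$-valued progressively measurable process $a$ with
$\int_0^T\|a_t\|^2\,dt<\infty$ a.s., and $\A$ is the set of controls. For
$a\in\A$ and universally measurable $\varphi\colon\Omega\to[0,\infty]$, put
\[
U^a:=X+\sqrt{p-1}\int_0^\cdot a_t\,dt,
\qquad
J(a,\varphi):=\E\Big[e^{-\frac12\int_0^T\|a_t\|^2\,dt}\,\varphi(U^a)\Big].
\]
Here $\varphi(U^a)$ is a random variable because the probability space is
complete. For functions on $\Omega$, we abbreviate
$\|\varphi\|_{L^p}:=\E[|\varphi(X)|^p]^{1/p}$.

Apart from It\^o's formula and basic measure theory, we use two textbook
facts. First, if $\beta\in\A$ is bounded, then
\[
\cE(\beta):=\exp\Big(\int_0^T\langle\beta_t,dX_t\rangle
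-\frac12\int_0^T\|\beta_t\|^2\,dt\Big)
\]
has expectation one \cite[Corollary~3.5.13]{KS}. Second, a complex Borel
measure on $\R^n$ whose Fourier transform vanishes is zero.

\subsection{The theorem}

On the canonical space, the following formula is \cite[Theorem~2.1]{CHK}.
Larger filtrations, which are treated in \cite[Corollary~2.3]{CHK}, require
no separate argument here.

\begin{theorem}\label{thm:main}
Let $\varphi\colon\Omega\to[0,\infty]$ be universally measurable. Then, as an
identity in $[0,\infty]$,
\begin{equation}\label{eq:main}
\|\varphi\|_{L^p}=\sup_{a\in\A}J(a,\varphi).
\end{equation}
\end{theorem}

\begin{discussion}
We indicate where the savings come from. The identity in
Lemma~\ref{lem:identity} below holds along all controlled paths under the
original measure, because a drift does not alter the quadratic variation. It
also treats any number of time points at once and exhibits an optimizer, so
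nothing has to be proved about the value function. In this way it replaces
the change of measure in \cite[Lemma~4.8]{CHK}, the induction and the
viscosity argument in \cite[Section~4.3]{CHK}, and the dynamic programming
principle in \cite[Appendix~A]{CHK}. For a single time point, our feedback is
the maximizer of the Hamiltonian computed in \cite[Section~4.3]{CHK}.

The duality and minimax arguments of \cite[Section~4.1]{CHK} are replaced by
Lemma~\ref{lem:density} and the triangle inequality. That the inequality
$\ge$ gives continuity of the value was already noted in
\cite[proof of Lemma~4.7]{CHK}, where it serves to check a hypothesis of the
duality theorem. We do not need to know beforehand that the law of $U^a$ is
absolutely continuous with respect to $\W$, since we approximate $\varphi$
under both laws simultaneously.

Another route is outlined, without being carried out, in
\cite[Discussion~2.2]{CHK}. It starts from a weak representation obtained
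from backward stochastic differential equations, approximates the Girsanov
drifts by elementary ones as in \cite{BLT}, converts these into shifts,
passes to the limit, and finally extends the class of functionals. Our proof
needs neither the weak representation nor the conversion. Only $\varphi$ is
approximated, and $J(a,\varphi)$ is linear in $\varphi$.
\end{discussion}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We prove an identity for a class of test functions, show that this class is
dense, and combine the two facts.

\subsection{An identity for trigonometric polynomials}

Let $\cT$ be the complex linear span of the functions $e^{i\ell}$, where
$\ell$ ranges over the finite sums
\begin{equation}\label{eq:ell}
\ell(\omega)=\sum_k\langle\xi_k,\omega(t_k)\rangle,
\qquad \xi_k\in\R^d,\quad t_k\in[0,T].
\end{equation}
This is an algebra of bounded continuous functions on $\Omega$. It contains
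the constants and is closed under complex conjugation. Our test functions are
the elements of
\[
\D:=\big\{F^{1/p}\colon F\in\cT\text{ is real-valued and }\inf F>0\big\}.
\]

\begin{lemma}\label{lem:identity}
For every $\varphi\in\D$, there are a Borel map
$b\colon[0,T]\times\Omega\to\R^d$ and a constant $L$ with
\begin{equation}\label{eq:lip}
\|b(t,\omega)\|\le L,
\qquad
\|b(t,\omega)-b(t,\eta)\|\le L\|\omega-\eta\|_t
\end{equation}
for all $t,\omega,\eta$, such that for every $a\in\A$, with
$\beta_t:=b(t,U^a)$,
\begin{equation}\label{eq:identity}
e^{-\frac12\int_0^T\|a_t\|^2\,dt}\,\varphi(U^a)
=\|\varphi\|_{L^p}\;\cE(\beta)\;
e^{-\frac12\int_0^T\|a_t-\sqrt{p-1}\,\beta_t\|^2\,dt}
\quad\text{a.s.}
\end{equation}
\end{lemma}

By \eqref{eq:lip}, we have $b(t,\omega)=b(t,\omega_{\cdot\wedge t})$. Hence
$b(\cdot,V)$ is a bounded control for every continuous adapted process $V$.

\begin{proof}
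Write $F:=\varphi^p=\sum_j c_je^{i\ell_j}$. For $\ell$ as in \eqref{eq:ell},
the step function $h(s):=\sum_k\xi_k\mathbf 1_{\{s\le t_k\}}$ satisfies
\begin{equation}\label{eq:step}
\ell(U^a_{\cdot\wedge t})=\int_0^t\langle h(s),dU^a_s\rangle,
\qquad a\in\A.
\end{equation}
Taking $a=0$, we see that $\ell(X-X_{\cdot\wedge t})$ is centered Gaussian
with variance $\int_t^T\|h(s)\|^2\,ds$. Thus, if $h_j$ is the step function
of $\ell_j$, then
\[
M(t,\omega):=\E\big[F(\omega_{\cdot\wedge t}+X-X_{\cdot\wedge t})\big]
=\sum_j m_j(t,\omega),
\]
where
\[
m_j(t,\omega):=c_j\exp\Big(i\ell_j(\omega_{\cdot\wedge t})
-\frac12\int_t^T\|h_j(s)\|^2\,ds\Big).
\]
By its definition, $M$ is real, $M\ge\inf F>0$, $M(T,\cdot)=\varphi^p$, and
$M(0,\omega)=\|\varphi\|_{L^p}^p$ when $\omega(0)=0$. Set
\[
b(t,\omega):=\frac1{p\,M(t,\omega)}
\sum_j\operatorname{Re}\big(i\,m_j(t,\omega)\big)\,h_j(t).
\]
Each $m_j(t,\cdot)$ is bounded and Lipschitz for $\|\cdot\|_t$, uniformly in
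$t$. Since the sums are finite and $M\ge\inf F$, this gives \eqref{eq:lip}.

Now fix $a\in\A$. The process $U^a$ has the same quadratic covariation as
$X$, so \eqref{eq:step} and It\^o's formula give
$dm_j(t,U^a)=i\,m_j(t,U^a)\langle h_j(t),dU^a_t\rangle$. Summing over $j$ and
taking real parts, we get
\[
dM(t,U^a)=p\,M(t,U^a)\,\langle\beta_t,dU^a_t\rangle.
\]
It\^o's formula for $\frac1p\log M(t,U^a)$ then yields
\[
\log\frac{\varphi(U^a)}{\|\varphi\|_{L^p}}
=\int_0^T\langle\beta_t,dX_t\rangle
+\int_0^T\Big(\sqrt{p-1}\,\langle\beta_t,a_t\rangle
-\frac p2\|\beta_t\|^2\Big)\,dt.
\]
To obtain \eqref{eq:identity}, subtract $\frac12\int_0^T\|a_t\|^2\,dt$ and
complete the square:
\[
\sqrt{p-1}\,\langle\beta_t,a_t\rangle-\frac p2\|\beta_t\|^2-\frac12\|a_t\|^2
=-\frac12\|\beta_t\|^2-\frac12\big\|a_t-\sqrt{p-1}\,\beta_t\big\|^2.
\qedhere
\]
\end{proof}

\subsection{Density of the test functions}

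\begin{lemma}\label{lem:density}
Let $\mu$ be a Borel probability measure on $\Omega$, and let $\varphi\ge0$
be bounded and universally measurable. Then there are $\varphi_n\in\D$ with
$\varphi_n\to\varphi$ in $L^p(\mu)$.
\end{lemma}

\begin{proof}
If $g\in L^2(\mu;\mathbb C)$ is orthogonal to $\cT$, then every
finite-dimensional marginal of the complex measure $g\,d\mu$ has Fourier
transform zero. This measure therefore vanishes on the algebra of cylinder
sets, which generates the Borel $\sigma$-field, and so $g=0$. Thus $\cT$ is
dense in $L^2(\mu;\mathbb C)$.

By universal measurability, $\varphi^{p/2}$ defines an element of $L^2(\mu)$.
Choose $P_n\in\cT$ converging to it. After taking real parts, we may assume
that $P_n$ is real. Then $\varphi_n:=(P_n^2+1/n)^{1/p}$ belongs to $\D$, and
$\varphi_n^p\to\varphi^p$ in $L^1(\mu)$ by the Cauchy--Schwarz inequality.
The claim follows from $|\varphi_n-\varphi|^p\le|\varphi_n^p-\varphi^p|$.
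\end{proof}

\subsection{Conclusion of the proof}

\emph{Step 1: Test functions.}
Let $\varphi\in\D$, and take $b$ and $L$ from Lemma~\ref{lem:identity}.
Taking expectations in \eqref{eq:identity} gives
$J(a,\varphi)\le\|\varphi\|_{L^p}$ for all $a\in\A$, with equality if
$a=\sqrt{p-1}\,b(\cdot,U^a)$. To find such a control, we solve
\[
V_t=X_t+(p-1)\int_0^tb(s,V)\,ds
\]
by Picard iteration from $V^0=X$. By \eqref{eq:lip}, the iterates satisfy
$\|V^n-V^{n-1}\|_t\le((p-1)Lt)^n/n!$, so they converge uniformly to a
continuous adapted solution $V$. The bounded control
$a^\varphi:=\sqrt{p-1}\,b(\cdot,V)$ has $U^{a^\varphi}=V$, and hence
$J(a^\varphi,\varphi)=\|\varphi\|_{L^p}$.

\smallskip
\emph{Step 2: The inequality $\ge$ for bounded $\varphi$.}
Let $\varphi\ge0$ be bounded and universally measurable, and fix $a\in\A$.
Apply Lemma~\ref{lem:density} with $\mu$ the average of $\W$ and the law of
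$U^a$. Then $\|\varphi_n\|_{L^p}\to\|\varphi\|_{L^p}$ and
\[
|J(a,\varphi_n)-J(a,\varphi)|
\le\E\big[|\varphi_n-\varphi|(U^a)\big]
\le2\int|\varphi_n-\varphi|\,d\mu\to0.
\]
Since $J(a,\varphi_n)\le\|\varphi_n\|_{L^p}$ by Step~1, we conclude that
$J(a,\varphi)\le\|\varphi\|_{L^p}$.

\smallskip
\emph{Step 3: The inequality $\le$ for bounded $\varphi$.}
Let $\varphi$ be as in Step~2, and let $\psi\in\D$. Applying Step~1 to $\psi$
and Step~2 to $|\varphi-\psi|$, we find
\begin{align*}
J(a^\psi,\varphi)
&\ge J(a^\psi,\psi)-J(a^\psi,|\varphi-\psi|)\\
&\ge\|\psi\|_{L^p}-\|\varphi-\psi\|_{L^p}
\ge\|\varphi\|_{L^p}-2\|\varphi-\psi\|_{L^p}.
\end{align*}
By Lemma~\ref{lem:density} with $\mu=\W$, the last norm can be made
arbitrarily small. This proves \eqref{eq:main} for bounded $\varphi$.

\smallskip
\emph{Step 4: General $\varphi$.}
For universally measurable $\varphi\colon\Omega\to[0,\infty]$, monotone
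convergence and an exchange of suprema give
\[
\|\varphi\|_{L^p}
=\sup_{n\in\mathbb N}\|\varphi\wedge n\|_{L^p}
=\sup_{a\in\A}\,\sup_{n\in\mathbb N}J(a,\varphi\wedge n)
=\sup_{a\in\A}J(a,\varphi).
\]
Theorem~\ref{thm:main} is proved. \qed

\begin{thebibliography}{99}

\bibitem{BLT}
J.~Backhoff-Veraguas, D.~Lacker and L.~Tangpi,
\emph{Nonexponential Sanov and Schilder theorems on Wiener space: BSDEs,
Schr\"odinger problems and control},
Ann. Appl. Probab. \textbf{30} (2020), 1321--1367.

\bibitem{Borell}
C.~Borell,
\emph{Diffusion equations and geometric inequalities},
Potential Anal. \textbf{12} (2000), 49--71.

\bibitem{BD}
M.~Bou\'e and P.~Dupuis,
\emph{A variational representation for certain functionals of Brownian
motion},
Ann. Probab. \textbf{26} (1998), 1641--1659.

\bibitem{CHK}
D.~Criens, C.~Hartmann and M.~Kupper,
\emph{An $L^p$-variational formula on Wiener space},
preprint (2026), arXiv:2609.15828.

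\bibitem{FS}
W.~H. Fleming and H.~M. Soner,
\emph{Controlled Markov Processes and Viscosity Solutions},
2nd ed., Springer, 2006.

\bibitem{vH}
R.~van Handel,
\emph{The Borell--Ehrhard game},
Probab. Theory Related Fields \textbf{170} (2018), 555--585.

\bibitem{HW}
Y.~Hariya and S.~Watanabe,
\emph{The Bou\'e--Dupuis formula and the exponential hypercontractivity in
the Gaussian space},
Electron. Commun. Probab. \textbf{27} (2022), article no.~18, 1--13.

\bibitem{KS}
I.~Karatzas and S.~E. Shreve,
\emph{Brownian Motion and Stochastic Calculus},
2nd ed., Springer, 1991.

\bibitem{LeGall}
J.-F. Le~Gall,
\emph{Brownian Motion, Martingales, and Stochastic Calculus},
Springer, 2016.

\bibitem{Lehec}
J.~Lehec,
\emph{Representation formula for the entropy and functional inequalities},
Ann. Inst. Henri Poincar\'e Probab. Stat. \textbf{49} (2013), 885--899.

\end{thebibliography}

\end{document}
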